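\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\Ex{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\I{\mathbb I}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cZ{\mathcal Z}
\newcommand\Normal{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{d}{\to}}
\newcommand\ncon{\nleftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Random connection models in the thermodynamic regime: a sharp criterion for the central limit theorem, and the biggest component at every supercritical density}
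\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can and Trinh proved a central limit theorem (CLT) for functionals of the random connection model whose add-one cost is weakly stabilizing and has bounded $(2+\delta)$th moments. We replace the moment condition by uniform integrability and a sharp criterion on the variance, and we show that bounded second moments are not enough. We then prove the CLT for the size of the biggest component in every dimension $d\ge2$, for every integrable connection function and every supercritical density. This confirms their conjecture and also removes their conditions of isotropy, continuity and decay. In dimension one the statement is false.
\end{abstract}

\section{Introduction}

Let $\cP$ be a Poisson point process on $\R^d$ with density $\lambda>0$, and let $\varphi\colon\R^d\to[0,1]$ be measurable with $\varphi(x)=\varphi(-x)$. The random connection model (RCM) is the graph $G(\cP)$ on $\cP$ in which the pairs $\{x,y\}$ are joined independently with probabilities $\varphi(x-y)$. We fix $(\lambda,\varphi)$ and study the induced graph $G(\cP)|_W$ on an axis-parallel cube $W$ of volume $|W|$. We write $W\to\R^d$ for a sequence of cubes which eventually contain any given bounded set.

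Let $f$ be a measurable, translation invariant functional of finite graphs with vertices in $\R^d$, and put $F_W=f(G(\cP)|_W)$. The add-one cost at $x\in W$ is
\[
D_xF_W=f(G(\cP\cup\{x\})|_W)-f(G(\cP)|_W),
\]
where the new vertex is joined to $\cP$ by the same rule. The functional is \emph{weakly stabilizing} if $D_oF_W$ converges in probability to a random variable $\Delta$ whenever $W\to\R^d$, where $o$ is the origin. Extending \cite{PY,T}, Can and Trinh \cite[Theorem 1.1]{CT} proved that $F_W$ then obeys a CLT, provided that $\sup_{W\ni o}\Ex|D_oF_W|^p<\infty$ for some $p>2$. The extension in \cite{Pa} keeps this moment condition; see \cite{LPY,LNS} for quantitative results under other hypotheses. Our first result is the following.

\begin{theorem}\label{thm:general}
Assume that $f$ is weakly stabilizing, that each $F_W$ is square integrable, and that $\{D_oF_W\}_{W\ni o}$ is uniformly integrable. There is $\sigma^2\in[0,\infty]$, determined by $\Delta$ and positive if and only if $\Prob(\Delta\ne0)>0$, such that the following hold along any sequence $W\to\R^d$.
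\begin{itemize}
\item[\rm(i)] $\liminf\Var[F_W]/|W|\ge\sigma^2$.
\item[\rm(ii)] If $\limsup\Var[F_W]/|W|\le\sigma^2<\infty$, then
\begin{equation}\label{clt}
\frac{F_W-\Ex F_W}{\sqrt{|W|}}\dto\Normal(0,\sigma^2),\qquad\frac{\Var[F_W]}{|W|}\to\sigma^2.
\end{equation}
\item[\rm(iii)] The condition in {\rm(ii)} holds if $\{(D_oF_W)^2\}_{W\ni o}$ is uniformly integrable.
\end{itemize}
On the other hand, there is a weakly stabilizing $f$ with $\sup_{W\ni o}\Ex(D_oF_W)^2<\infty$ for which $(F_W-\Ex F_W)/\sqrt{|W|}$ has a non-Gaussian limit.
\end{theorem}

The condition in (ii) is clearly necessary for \eqref{clt}. Part (iii) contains the theorem of Can and Trinh. It is implicit in the earlier proofs, and the additions here are (i), (ii) and the counterexample.

Most of the paper concerns the hardest application in \cite{CT}. Let $\cC(W)$ be a component of $G(\cP)|_W$ with the largest number of vertices. Let $\theta(\lambda)$ be the probability that $o$ lies in an infinite component of $G(\cP\cup\{o\})$, and let $\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}$. Theorem 4.2 of \cite{CT} is a CLT for $|\cC(W)|$ when $\lambda$ is large and $\varphi$ is radial, tends to $1$ at the origin and is $O(|x|^{-5d-\eps})$. Remark 4.3 there conjectures that $\lambda>\lambda_c$ suffices. We prove this for all integrable $\varphi$.

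\begin{theorem}\label{thm:size}
Let $d\ge2$, $0<\int\varphi<\infty$ and $\lambda>\lambda_c$. There is $\sigma^2\in(0,\infty)$ such that, as $W\to\R^d$,
\[
\frac{|\cC(W)|-\Ex|\cC(W)|}{\sqrt{|W|}}\dto\Normal(0,\sigma^2),\qquad
\frac{\Var|\cC(W)|}{|W|}\to\sigma^2,\qquad
\frac{\Ex|\cC(W)|}{|W|}\to\lambda\theta(\lambda).
\]
\end{theorem}

No hypothesis can be dropped for free: the theorem fails for $d=1$ (Appendix~\ref{app}), and if $\int\varphi=\infty$ then all degrees are infinite. We give no rate of convergence and do not treat $\lambda=\lambda_c$.

For the random geometric graph, the CLT in the whole supercritical phase is in \cite[Chapter 10]{P03}. For connection functions of bounded support, slab theorems were proved in \cite{FH,P25} and the law of large numbers in \cite{P22,KP}; Penrose \cite{P25} asks whether bounded support can be dispensed with. For long-range bond percolation on transitive graphs, a law of large numbers for slowly decaying kernels is in \cite{MK}, and the recent preprint \cite{Ext} proves the truncation property for summable kernels. We obtain continuum statements of these kinds as by-products (Corollary~\ref{cor}), and claim no priority for the truncation phenomenon. The CLT requires estimates in a cube with free boundary, valid up to its corners, and our proof uses none of the results just listed.

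Our key estimate, Proposition~\ref{prop:key}, adapts the method of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{D+} for bond percolation. The exploration from seeds placed midway between two sets is their idea, as is its combination with a sprinkling inequality going back to Hutchcroft \cite{H}. In the continuum we need new devices, because an explored cluster removes vertices rather than edges, and because one place of contact can be found many times. We aim the exploration at a ghost field, in the sense of \cite{AB}, and this makes the estimate improve itself from one scale to the next. Inductions with summable sprinkling also appear in \cite{EH}.

Section 2 proves Theorem~\ref{thm:general}, Section 3 proves Theorem~\ref{thm:size}, and the appendix treats dimension one.

\section{General results}

\subsection{CLT for weakly stabilizing functionals}

For a cube $U$, let $\cF_U$ and $\cF_U^x$ be the $\sigma$-fields generated by $G(\cP)|_U$ and $G(\cP\cup\{x\})|_U$. Let $\Delta_x$ be the limit of $D_xF_W$. We use the Poincar\'e inequality of \cite{LNS}: a square integrable functional $Y$ of $G(\cP)|_U$ satisfies $\Var[Y]\le\lambda\int_U\Ex(D_xY)^2dx$. We also need a crude variant.

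\begin{lemma}\label{lem:crude}
For $p\in\{1,2\}$ and any functional $Y$ of $G(\cP)|_U$,
\[
\Ex|Y-Y(\varnothing)|^p\le\lambda e^{\lambda|U|}\int_U\Ex|D_xY|^p\,dx.
\]
\end{lemma}

\begin{proof}
Let $G_n$ be the graph on the first $n$ of a sequence of independent uniform points of $U$, and let $N$ be an independent Poisson variable of mean $m=\lambda|U|$. Then
\[
|Y(G_N)-Y(\varnothing)|^p\le\sum_{n\ge0}N\,\I(N>n)\,|Y(G_{n+1})-Y(G_n)|^p.
\]
Take expectations and use $\Ex[N;N>n]=m\Prob(N\ge n)\le me^m\Prob(N=n)$.
\end{proof}

In particular, $F_W$ is automatically square integrable when the add-one costs are bounded in $L^2$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)--(iii)]
For $U\subset W$, put $Y_U^W=\Ex[F_W|\cF_U]-\Ex F_W$. Integrating out the points outside $U$ and their edges gives $D_xY_U^W=\Ex[D_xF_W|\cF_U^x]$ for almost every $x\in U$. By uniform integrability, $\int_U\Ex|D_xF_W-\Delta_x|dx\to0$. So Lemma~\ref{lem:crude} shows that $Y_U^W$ converges in $L^1$ to a centered functional $Y_U$, with $D_xY_U=\Ex[\Delta_x|\cF^x_U]$. Define
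\[
\sigma^2=\sup_U\Ex[Y_U^2]/|U|.
\]
If $\Delta=0$, then $Y_U=0$ for all $U$. Conversely, if $\sigma^2=0$, then $\Ex[\Delta|\cF^o_{U-x}]=0$ for all $U$ and almost all $x\in U$, and $\Delta=0$ by martingale convergence.

Fix $U$ and a bounded, centered, $\cF_U$-measurable variable $Z$. Choose $(1+o(1))|W|/|U|$ disjoint translates $U_i\subset W$ of $U$ whose distance from $\partial W$ tends to infinity. The translates $Z_i$ of $Z$ are i.i.d., and $\Cov[F_W,Z_i]=\Ex[Y_{U_i}^WZ_i]\to\Ex[Y_UZ]$ uniformly in $i$. Hence
\begin{equation}\label{proj}
\frac{\Var[F_W-\sum_iZ_i]}{|W|}=\frac{\Var[F_W]}{|W|}-\frac{2\Ex[Y_UZ]-\Ex[Z^2]}{|U|}+o(1).
\end{equation}
Taking for $Z$ the centered truncations of $Y_U$, we see that the supremum of the last fraction over $U$ and $Z$ is $\sigma^2$. Since the left side is nonnegative, (i) follows.

Under the condition in (ii), we can choose $U$ and $Z$ so that the left side of \eqref{proj} has $\limsup$ at most $\eps^2$. The sum $|W|^{-1/2}\sum_iZ_i$ is asymptotically normal, with standard deviation within $\eps$ of $\sigma$. Letting $\eps\to0$ proves (ii).

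In case (iii), $D_oF_W\to\Delta$ in $L^2$. By Lemma~\ref{lem:crude} and the Poincar\'e inequality, $Y_U\in L^2$ and $\sigma^2\le\lambda\Ex[\Delta^2]<\infty$. The same inequality gives
\[
\limsup\frac{\Var[F_W-\sum_iY_{U_i}]}{|W|}\le\frac{\lambda}{|U|}\int_U\Ex\big(\Delta-\Ex[\Delta|\cF^o_{U-x}]\big)^2dx.
\]
The right side tends to zero as $|U|\to\infty$. Since $\Var[\sum_iY_{U_i}]\le\sigma^2|W|$, the condition in (ii) follows.
\end{proof}

\subsection{A bounded second moment is not enough}

For a graph with $n\ge1$ vertices, let $T$ be the number of pairs of vertices at Euclidean distance at most $n^{-1/d}$, and put $f=\sqrt n\,T$, with $f(\varnothing)=0$. This functional uses the positions of the vertices, as is allowed in \cite[Section 2.1]{CT}. With $n=|\cP\cap W|$,
\[
D_oF_W=(\sqrt{n+1}-\sqrt n)\,T+\sqrt{n+1}\,(T''-T').
\]
Here $T'$ counts the pairs with distance in $((n+1)^{-1/d},n^{-1/d}]$, and $T''$ counts the points within $(n+1)^{-1/d}$ of $o$. For $|W|\ge1$, counting pairs gives
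\[
\Ex[T^2|n]\le C(1+n/|W|)^2,\qquad\Ex[(T')^2+(T'')^2|n]\le C/|W|.
\]
For $|W|\le1$ we use $|D_oF_W|\le(n+1)^{5/2}$. Thus $D_oF_W$ is bounded in $L^2$, and it tends to $0$ in probability. But by the Poisson limit theorem for close pairs \cite{SB}, $T$ converges in distribution to a Poisson variable $\Pi$ of positive mean. As $F_W/\sqrt{|W|}$ is bounded in $L^2$, we get $(F_W-\Ex F_W)/\sqrt{|W|}\dto\sqrt\lambda(\Pi-\Ex\Pi)$. This completes the proof of Theorem~\ref{thm:general}.

\section{Size of the biggest component}

From now on $d\ge2$, $m_\varphi=\int\varphi\in(0,\infty)$ and $\lambda>\lambda_c$. Positive constants $c,C$ depend only on $(d,\varphi,\lambda)$ and may change from line to line. At every density above $\lambda_c$, the RCM is ergodic and has almost surely exactly one infinite component \cite[Section 4, Theorem 12.1 and Example 12.3]{CL}.

For $x\in W$, let $\cC_x$ be the component of $x$ in $G(\cP\cup\{x\})|_W$, and let $|\cC_x|$ be its number of Poisson points. Theorem~\ref{thm:size} will follow from Theorem~\ref{thm:general} and the next result.

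\begin{proposition}\label{prop:box}
For all cubes $W$, all $x\in W$ and all $n\ge1$, the following hold.
\begin{itemize}
\item[\rm(i)] $\Prob(n\le|\cC_x|\le|W|^{2/3})\le C\exp(-cn^{1-1/d})+C\exp(-|W|^c)$.
\item[\rm(ii)] With probability at least $1-C\exp(-|W|^c)$, exactly one component of $G(\cP)|_W$ has $|W|^{2/3}$ or more vertices.
\end{itemize}
\end{proposition}

\subsection{Preliminaries and renormalization}

We work in a cube $W$, over which all unmarked integrals are taken. Give the Poisson points independent uniform birth times in $[0,\lambda]$, and let $G_\mu$ be the subgraph of $G(\cP)|_W$ on the points born by time $\mu$.

A \emph{terminal} is a measurable function $S\colon W\to[0,1]$. We regard it as an extra vertex, joined independently to each Poisson point $y$ with probability $S(y)$. An added point $x$ is the terminal $\varphi(\cdot-x)$, and a set $E\subset W$ is the terminal $\I_E$. For a finite set $B$ of points and terminals, let $\varphi_B(y)$ be the probability that a new point at $y$ has a neighbor in $B$. The \emph{cluster} of $B$ consists of $B$ and the points connected to $B$ through Poisson points. We write $\cC_S(\mu)$ for the cluster of $S$ in $G_\mu$. One terminal $g$ is called the \emph{ghost}, and its neighbors are \emph{green}. The notation $S\ncon g$ means that the cluster of $S$ has no green point.

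\begin{lemma}\label{lem:cluster}
Let $\cC$ be the cluster of $B$ in an RCM on $W$ with bounded intensity function $\nu$.
\begin{itemize}
\item[\rm(i)] Given $\cC$, the other points form an RCM with intensity $\nu(1-\varphi_\cC)$.
\item[\rm(ii)] For bounded $u\ge0$, we have $\Ex\big[\prod_{y\in\cC\setminus B}(1+u(y))\,e^{-\int u\nu\varphi_\cC}\big]=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Mecke formula \cite[Theorem 4.4]{LP}, $\cC\setminus B$ equals $\{y_1,\dots,y_n\}$ with density
\[
\frac1{n!}\,\pi(y_1,\dots,y_n)\prod_i\nu(y_i)\,\exp\Big(-\int\nu\,\varphi_{B\cup\{y_1,\dots,y_n\}}\Big),
\]
and the other points form the Poisson process conditioned to have no neighbor in $\cC$. Here $\pi$ is the probability that all $y_i$ are connected to $B$ within $B\cup\{y_1,\dots,y_n\}$. This gives (i). Since $\pi$ does not depend on $\nu$, the variable in (ii) is the likelihood ratio between the intensities $(1+u)\nu$ and $\nu$.
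\end{proof}

We also use the Harris inequality: events that are both increasing, or both decreasing, in the points and edges are positively correlated. It follows by combining the versions for independent edges and for Poisson processes \cite[Theorem 20.4]{LP}.

\paragraph{Cells.}
Put $\eps_*=\min\{m_\varphi/2,1/(8\lambda)\}$. Choose $R$ such that $\psi=\varphi\I_{[-R,R]^d}$ satisfies $\|\varphi-\psi\|_1\le\eps_*$. Put $\gamma_0=\eps_*^2/(4(2R)^d)$, and choose $\ell>0$ such that
\begin{equation}\label{cont}
\|\psi(\cdot+u)-\psi\|_1\le\gamma_0/2\qquad\text{for }|u|_\infty\le2\ell.
\end{equation}
Let $R_0=\lceil2R/\ell\rceil$. We consider only cubes of side at least $(2R_0+1)\ell$. We divide $W$ into $L_W^d$ congruent \emph{cells} of side in $[\ell/2,\ell]$, where $L_W\ge2R_0+1$, and index them by $\{1,\dots,L_W\}^d$. Distances between cells are $\ell^\infty$ distances between indices, and cells are adjacent if they share a face. A \emph{box} of side $L$ is a cube made of $L^d$ cells.

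A point $x\in W$ is \emph{mobile} if $\int\psi(y-x)dy\ge\eps_*$, and a cell is \emph{active} if it contains a mobile point. The \emph{core} cells, with indices in $[R_0+1,L_W-R_0]^d$, are all active. By Cauchy--Schwarz, $\int\psi(y-x)^2dy\ge4\gamma_0$ for mobile $x$. Hence, by \eqref{cont}, if $x$ is in an active cell and $x'$ is in the same or an adjacent cell, then
\begin{equation}\label{twostep}
\int\psi(y-x)\psi(y-x')\,dy\ge2\gamma_0.
\end{equation}
Let $\cQ_r(z)$ be the set of active cells within distance $r$ of the cell $z$, and let $Q_r(z)$ be their union. For a box $\Lambda$, let $\|A\|_\Lambda$ be the number of active cells of $\Lambda$ containing a Poisson point of $A$.

\begin{lemma}\label{lem:cells}
{\rm(i)} The set $\cQ_r(z)$ is nonempty and connected for $r\ge R_0$.

{\rm(ii)} There is $c_0\in(0,1]$ such that $\Prob(|\cC_x|\ge n,\ \|\cC_x\|_W<c_0n)\le Ce^{-n/6}$ for all $x\in W$.
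\end{lemma}

\begin{proof}
(i) Suppose that a coordinate of an active cell lies outside $[R_0+1,L_W-R_0]$, and move it one step towards this interval. The corresponding translation of $x$ only enlarges $(W-x)\cap[-R,R]^d$, so the new cell is active. Repeating this joins any cell of $\cQ_r(z)$, within $\cQ_r(z)$, to the core cells at distance at most $r$ from $z$. These form a nonempty rectangle.

(ii) Separate $\varphi$ into $\psi$ and $\varphi-\psi$, and the points into mobile and other ones. This gives
\[
\int\varphi_{\cC_x}\le m_\varphi+2\eps_*|\cC_x|+(2R+\ell)^d\|\cC_x\|_W.
\]
For small $c_0$, the event in question therefore implies $\lambda\int\varphi_{\cC_x}\le\lambda m_\varphi+|\cC_x|/2$. Apply Lemma~\ref{lem:cluster}(ii) with $u=1$ and Markov's inequality, noting that $\log2-1/2>1/6$.
\end{proof}

The following estimate is proved in Subsection~\ref{ss:key}.

\begin{proposition}\label{prop:key}
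There are $\eta_0\in(0,1/2]$ and $C_0\ge2$, depending only on $(d,\varphi,\lambda)$, with the following property. Let $0<\eta\le\eta_0$, $0<\mu\le\lambda-3\eta$ and $r\ge R_0$. Let $\Lambda$ be a box in $W$ and $g$ a terminal such that
\begin{equation}\label{hyp}
\Prob(Q_r(z)\ncon g\text{ in }G_\mu)\le e^{-1/\eta^2}\qquad\text{for all cells }z\text{ of }\Lambda.
\end{equation}
Put $\kappa(r,\eta)=\exp(-(r/\eta)^{C_0})$. Then for every terminal $S$ and every $n>0$,
\[
\Prob\big(S\ncon g\text{ in }G_{\mu+3\eta},\ \|\cC_S(\mu+3\eta)\|_\Lambda\ge n,\ \|\cC_g(\mu)\|_\Lambda\ge n\big)\le2\exp\big(-\kappa(r,\eta)\,n^{1-1/d}\big).
\]
\end{proposition}

\paragraph{Renormalization.}
Set
\[
\alpha=\tfrac1{10},\qquad a=\tfrac{\alpha}{10d},\qquad b=\tfrac{\alpha}{4d},\qquad\lambda_0=\tfrac12(\lambda_c+\lambda).
\]
Let $\rho\ge R_0$ be an integer, chosen below. Call a box \emph{interior} if at least $\rho$ layers of cells separate it from $\partial W$. Let $N_\mu(z,r,\Lambda)$ be the number of Poisson points in $\Lambda$ of the cluster of $Q_r(z)$ in $G_\mu$. Define
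\[
q(\mu,L,r)=\sup\Prob\big(N_\mu(z,r,\Lambda)<L^{d-\alpha}\big),
\]
where the supremum is over cubes $W$, interior boxes $\Lambda$ of side $L$ and cells $z$ of $\Lambda$. This is nonincreasing in $\mu$.

\begin{lemma}\label{lem:step}
There are $c_1,L_1>0$, independent of $\rho$, such that the following holds. Let $L\ge L_1$, $L\le L'\le L^{1+a}$, $0<\eta\le\eta_0$, $\lambda_0\le\mu\le\lambda-3\eta$ and $r'\ge R_0$. Assume that
\[
\kappa:=\kappa(r',\eta)\ge L^{-a},\qquad q(\mu,L,r')\le\tfrac12e^{-1/\eta^2}.
\]
Then for $1\le r\le L^{\alpha/d}$,
\[
q(\mu+3\eta,L',r)\le\min\{q(\mu,L,r),\,9e^{-c_1\kappa r}\}+\exp(-L^{\alpha/4}).
\]
\end{lemma}

\begin{proof}
Let $\Lambda'$ be an interior box of side $L'$. Take $g=h\I_{\Lambda'}$ with $h=L^{-d+\alpha+a}$. Each cell of $\Lambda'$ lies in a sub-box of side $L$, so the probability in \eqref{hyp}, for radius $r'$, is at most $q(\mu,L,r')+\exp(-L^a)$. Since $e^{-1/\eta^2}\ge\kappa\ge L^{-a}$, condition \eqref{hyp} holds on $\Lambda'$.

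The number of cells of $\Lambda'$ with a green point of $G_\mu$ is binomial with mean at least $cL^{\alpha+a}$. So it is at least $L^\alpha$, except with probability $\exp(-L^\alpha)$.

Fix a cell $z$ of $\Lambda'$. Let $A$ be the cluster of $Q_r(z)$ in $G_{\mu+3\eta}$, and let $N=N_{\mu+3\eta}(z,r,\Lambda')$. Given the graph, $A$ has no green point with probability $(1-h)^N\ge4^{-hN}$. Proposition~\ref{prop:key} thus gives
\begin{equation}\label{tilt}
\Ex\big[4^{-hN};\ \|A\|_{\Lambda'}\ge n\big]\le2\exp(-\kappa n^{1-1/d})+\exp(-L^\alpha),\qquad n\le L^\alpha.
\end{equation}

First take $n=L^\alpha$. We have $h(L')^{d-\alpha}\le L^{a(d+1)}\le L^{0.15\alpha}$, whereas $\kappa n^{1-1/d}\ge L^{0.45\alpha}$. Moreover $1/h\ge L^{1+\alpha}$. So $N\ge1/h$ implies $\|A\|_{\Lambda'}\ge L^\alpha$, unless some cell of $\Lambda'$ has $L$ points, which has probability at most $(L')^de^{-L}$. Therefore, for large $L$,
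\[
\Prob\big(1/h\le N<(L')^{d-\alpha}\big)\le\exp(-L^{\alpha/3}).
\]

It remains to bound $\Prob(N<1/h)$. Since $1/h\le L^{d-\alpha}$, it is at most $q(\mu,L,r)$. Also, $Q_r(z)$ contains at least $r^d$ cells of $\Lambda'$, so $\|A\|_{\Lambda'}\ge cr^d$ except with probability $e^{-cr^d}$. Now \eqref{tilt} with $n=cr^d$ gives $\Prob(N<1/h)\le9e^{-c_1\kappa r}+4\exp(-L^\alpha)$.
\end{proof}

Put $\eta_1=\min\{\eta_0,(\lambda-\lambda_0)/9\}$ and $\lambda_1=\lambda-3\eta_1$.

\begin{lemma}\label{lem:induction}
There are $\rho,r_0,L_*$ such that $q(\lambda_1,L,r)\le2e^{-\sqrt r}$ for all $L\ge L_*$ and $r_0\le r\le L^b$.
\end{lemma}

\begin{proof}
Let $\mu(L)=\lambda_1-1/\log\log L$. We show by induction on $L\ge L_*$ that
\begin{equation}\label{ind}
q(\mu(L),L,r)\le(2-1/\log L)\,e^{-\sqrt r},\qquad r_0\le r\le L^b.
\end{equation}

\emph{Initial scales.} Let $I$ be the infinite component at density $\lambda_0$, and put $\delta=\exp(-1/\eta_1^2)$. We make the following choices, in this order.
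\begin{itemize}
\item Choose $r_1\ge R_0$ such that $I$ misses a given cube of side $r_1\ell/2$ with probability at most $\delta/8$.
\item Choose $r_0$ such that $9\exp(-c_1\kappa(r_1,\eta_1)r)\le\frac12e^{-\sqrt r}$ for $r\ge r_0$.
\item Choose $L_*$ large enough for all the estimates in this proof, none of which involves $\rho$. By ergodicity we may require that, for $L\ge L_*$, a given cube of side $L\ell/2$ contains fewer than $L^{d-\alpha}$ points of $I$ with probability at most $\delta/8$.
\item Since $I$ is connected, we can choose $\rho\ge R_0$ such that, except with probability $\delta/4$, all points of $I$ in a given cube of side $L_*^2\ell$ are connected within the $(\rho\ell/2)$-neighborhood of that cube.
\end{itemize}
Then $q(\lambda_0,L,r_1)\le\delta/2$ for $L_*\le L\le L_*^2$. Lemma~\ref{lem:step} with $L'=L$ gives $q(\lambda_0+3\eta_1,L,r)\le e^{-\sqrt r}$ for these $L$ and $r_0\le r\le L^b$. As $\mu(L)\ge\lambda_0+3\eta_1$, this proves \eqref{ind} for $L\le L_*^2$.

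\emph{Induction step.} For $L'>L_*^2$, put
\[
L=\lceil(L')^{1/(1+a)}\rceil,\qquad\eta=(\log\log L)^{-3},\qquad r'=\lceil4\eta^{-4}\rceil.
\]
Then $L_*\le L<L'$, $\mu(L)+3\eta\le\mu(L')$ and $r_0\le r'\le L^b$. Furthermore $\kappa(r',\eta)=L^{-o(1)}$, and \eqref{ind} gives $q(\mu(L),L,r')\le\frac12e^{-1/\eta^2}$. So Lemma~\ref{lem:step} applies to all $r\le(L')^b$. For these $r$ we have $\sqrt r\le L^{\alpha/8}$, so the error term $\exp(-L^{\alpha/4})$ is at most $(1/\log L-1/\log L')e^{-\sqrt r}$. If $r\le L^b$, the first term of the minimum now gives \eqref{ind} for $L'$. If $r>L^b$, the second term does, because $9e^{-c_1\kappa r}\le e^{-\sqrt r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
We may assume that $W$ is large. Let $\Lambda_0$ be the interior box of side $L=L_W-2\rho$, so that $|W|\asymp L^d$. Take $g=h\I_W$ with $h=L^{-d+2\alpha}$. Fix $r_2\ge r_0$ with $2e^{-\sqrt{r_2}}\le\frac12\exp(-1/\eta_1^2)$.

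For every cell $z$ of $W$, the set $Q_{r_2+\rho}(z)$ contains $Q_{r_2}(z')$ for some cell $z'$ of $\Lambda_0$. By Lemma~\ref{lem:induction}, \eqref{hyp} holds with $\Lambda=W$, $\mu=\lambda_1$, $\eta=\eta_1$ and $r=r_2+\rho$. Hence, for all $x\in W$ and $n>0$,
\begin{equation}\label{final}
\Prob\big(x\ncon g\text{ in }G_\lambda,\ \|\cC_x\|_W\ge n,\ \|\cC_g(\lambda_1)\|_W\ge n\big)\le2\exp(-cn^{1-1/d}).
\end{equation}

(i) As before, $\|\cC_g(\lambda_1)\|_W\ge L^\alpha$ except with probability $\exp(-L^\alpha)$. If $|\cC_x|\le|W|^{2/3}$, then $|\cC_x|\le1/h$, and $x\ncon g$ has conditional probability at least $1/4$. For $n\le L^\alpha$, the claim therefore follows from \eqref{final}, applied with $c_0n$, and Lemma~\ref{lem:cells}(ii). For larger $n$ it follows from the case $n=L^\alpha$.

(ii) Fix a cell $z$ of $\Lambda_0$ and let $r=\lfloor L^b\rfloor$. Except with probability $C\exp(-L^{b/3})$, we have $N_{\lambda_1}(z,r,\Lambda_0)\ge L^{d-\alpha}$ and no cell has more than $L^\alpha$ points. Then at most $L^{2\alpha}$ components of $G_{\lambda_1}$ meet $Q_r(z)$. One of them, say $K$, has at least $L^{d-3\alpha}\ge|W|^{2/3}$ points in $\Lambda_0$, and so $\|K\|_W\ge L$. This proves existence.

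If $G_\lambda$ has two components with at least $|W|^{2/3}$ vertices, one of them is disjoint from $K$. By the Mecke formula, this has probability at most $\lambda|W|\sup_x\Prob(E_x)$. Here $E_x$ is the event that $|\cC_x|\ge|W|^{2/3}-1$ and that $\cC_x$ is disjoint from some component $K$ of $G_{\lambda_1}$ with $\|K\|_W\ge L$.

Outside an event of probability $Ce^{-L}$, the event $E_x$ entails $\|\cC_x\|_W\ge L$ and $|\cP\cap W|\le2\lambda|W|$. Given such a graph, $K$ has a green point and $\cC_x$ has none with probability at least $h(1-h)^{2\lambda|W|}\ge\exp(-CL^{2\alpha})$. By \eqref{final},
\[
\Prob(E_x)\le Ce^{-L}+2\exp(CL^{2\alpha}-cL^{1/2}).
\]
Since $2\alpha<1/2$, the proof is complete.
\end{proof}

\subsection{Weak stabilization and moment condition}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $F_W=|\cC(W)|$, and let $\mathcal U_W$ be the event in Proposition~\ref{prop:box}(ii). For $v\in\cP\cap W$, let $T_v$ be the size of the component of $v$ in $G(\cP)|_W$ if this size is less than $|W|^{2/3}$, and $T_v=0$ otherwise. Sums over $v\sim o$ run over the neighbors of $o$ in $W$. By the Mecke formula and Proposition~\ref{prop:box}(i),
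\begin{equation}\label{tail}
\Ex\sum_{v\sim o}\I(T_v>n)\le C\exp(-c\sqrt n)+C\exp(-|W|^c).
\end{equation}

\emph{Moment condition.} On $\mathcal U_W$ we have $0\le D_oF_W\le1+\sum_{v\sim o}T_v$. Also
\[
\Big(\sum_{v\sim o}T_v\Big)^3\le\deg(o)^6+\sum_{v\sim o}T_v^6.
\]
The right side has bounded expectation, since $\deg(o)$ is Poisson with mean at most $\lambda m_\varphi$, $T_v<|W|^{2/3}$, and \eqref{tail} holds. Outside $\mathcal U_W$ we use $0\le D_oF_W\le1+|\cP\cap W|$ and Cauchy--Schwarz. Thus $\sup_{W\ni o}\Ex|D_oF_W|^3<\infty$.

\emph{Weak stabilization.} Let $I$ be the infinite component of $G(\cP)$, and define
\[
\Delta=\I(o\text{ has a neighbor in }I)\,\big(1+\#\{y\in\cP\setminus I:\ y\text{ is connected to }o\}\big).
\]
The origin has finitely many neighbors. For a neighbor in $I$, the size of its component in $G(\cP)|_W$ tends to infinity as $W\to\R^d$. By \eqref{tail} and $\Prob(\mathcal U_W)\to1$, all such neighbors lie in $\cC(W)$ with probability tending to one. The components of the other neighbors are finite and eventually lie in $W$, while $|\cC(W)|\to\infty$ in probability. Hence $\Prob(D_oF_W=\Delta)\to1$.

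Since $\Prob(\Delta\ne0)=\theta(\lambda)>0$, Theorem~\ref{thm:general} gives the CLT and the variance asymptotics, with $\sigma^2\in(0,\infty)$. Finally, by Proposition~\ref{prop:box}(ii),
\[
\Ex|\cC(W)|=\lambda\int_W\Prob(1+|\cC_x|\ge|W|^{2/3})\,dx+o(|W|).
\]
By Proposition~\ref{prop:box}(i), the integrand tends to $\theta(\lambda)$ as the distance from $x$ to $\partial W$ tends to infinity.
\end{proof}

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:size}, the following hold.
\begin{itemize}
\item[\rm(i)] With probability tending to one, the second biggest component of $G(\cP)|_W$ has at most $C(\log|W|)^{d/(d-1)}$ vertices.
\item[\rm(ii)] The component of $o$ in $G(\cP\cup\{o\})$ is finite and of size at least $n$ with probability at most $C\exp(-cn^{1-1/d})$.
\item[\rm(iii)] For large $T$, the restriction of $G(\cP)$ to $\R^2\times[0,2T]^{d-2}$ has an infinite component, even after deleting all edges of $\ell^\infty$ length more than $2T$.
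\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:box} and the Mecke formula, and (ii) follows by letting $W\to\R^d$ in Proposition~\ref{prop:box}(i). For (iii), tile $\R^2\times[0,T)^{d-2}$ with cubes of side $T$. For each adjacent pair, fix a cube of side $2T$ in the slab containing both, and link the pair if their biggest components are connected within it. By Theorem~\ref{thm:size} and Proposition~\ref{prop:box}(ii), a link is present with probability tending to one. The links have a bounded range of dependence, so they percolate for large $T$ by \cite{LSS}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{ss:key}

Define the \emph{contact} of two sets by $\tau(A,K)=\int\varphi_A\varphi_K$. We show that a cluster which avoids the ghost cannot have much contact with the cluster of the ghost. We then show that large contact is not too unlikely when both clusters are large.

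We first fix the constants. Put $\gamma=\min\{1,\gamma_0/2,(\ell/2)^d/4\}$, and choose $\beta\in(0,\gamma]$ with
\begin{equation}\label{beta}
\frac{\gamma/2-\beta}{2m_\varphi}-\lambda\beta\ge\beta.
\end{equation}
Let $\eps=c\eta$, with $c$ so small that $\eps\le\gamma/4$ and
\begin{equation}\label{eps}
(1-(\lambda+3)\eps)(1-\eps)\ge e^{-\eta\beta/2}
\end{equation}
for all $\eta\le1/2$. Put $M=1+\eta^{-1}\log(1/\eps)$. Choose $\eta_0$ such that $e^{\lambda(M+1)}e^{-1/\eta^2}\le\eps^2$ for $\eta\le\eta_0$. Let $V_z$ be the union of all cells within distance $r+1+R_0$ of $z$. It has at most $v=(2r+2R_0+3)^d$ cells.

\paragraph{Step 1. The sprinkling inequality.}
Let $A=\cC_S(\mu+3\eta)$ and $\cK=\cC_g(\mu+2\eta)$. We claim that
\begin{equation}\label{sprinkle}
\Ex\big[e^{\eta\tau(A,\cK)};\ S\ncon g\text{ in }G_{\mu+3\eta}\big]\le1.
\end{equation}
Condition on $\cK$. The points born in $(\mu+2\eta,\mu+3\eta]$ with a neighbor in $\cK$ form a Poisson process $\zeta$ of intensity $\eta\varphi_\cK$. It is independent of the graph $H$ obtained from $G_{\mu+3\eta}$ by removing $\cK$ and $\zeta$. Let $A'$ be the cluster of $S$ in $H$. If $S\ncon g$, then $A=A'$ and no point of $\zeta$ has a neighbor in $A'$. Given $\cK$ and $A'$, the latter event has probability $e^{-\eta\tau(A',\cK)}$. This proves \eqref{sprinkle}.

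From now on we condition on $A$, on the event that $A$ has no green point, and on $K_0=\cC_g(\mu)$. We assume that $\|A\|_\Lambda\ge n$ and $\|K_0\|_\Lambda\ge n$, where without loss $n\ge1$. By Lemma~\ref{lem:cluster}(i), we have the following independent processes, whose edges have not been revealed.
\begin{itemize}
\item The points of $G_\mu$ outside $A\cup K_0$, with intensity $\mu(1-\varphi_A)(1-\varphi_{K_0})$.
\item For each cell $z$ of $\Lambda$, a process $\sigma_z$ with intensity $(\eta/v)(1-\varphi_A)\I_{V_z}$. These are taken from the points born in $(\mu,\mu+\eta]$, which is possible since each location lies in at most $v$ of the sets $V_z$.
\item The process $\xi$ of points born in $(\mu+\eta,\mu+2\eta]$, with intensity $\eta(1-\varphi_A)$.
\end{itemize}

\paragraph{Step 2. Seeds.}
Call an active cell $u$ \emph{roomy} if $\int_u\varphi_A\le|u|/2$. Call it \emph{quiet} if $\int\psi(y-x)\varphi_A(y)dy\le\gamma_0$ for all $x\in u$, and \emph{free} if it is both roomy and quiet. By \eqref{twostep}, an active cell containing a point of $A$ is not quiet. By \eqref{cont},
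\begin{equation}\label{loud}
\int\psi(y-x)\varphi_A(y)\,dy\ge\gamma_0/2\quad\text{for all $x$ in an active cell that is not quiet.}
\end{equation}
We say that a set $B$ of points \emph{covers} $E\subset W$ if $\int_E(1-\varphi_B)\le\eps$.

\begin{lemma}\label{lem:seed}
Suppose that either {\rm(a)} all cells of $\cQ_r(z)$ are free, or {\rm(b)} $z$ is active and quiet and contains a given point $k\in K_0$. With probability at least $p=\exp(-(r/\eta)^C)$, the process $\sigma_z$ contains a set $B$, called a seed, with the following properties.
\begin{itemize}
\item[\rm(S1)] In case {\rm(a)}, $B$ is connected and covers $Q_r(z)$. In case {\rm(b)}, $B\cup\{k\}$ is connected.
\item[\rm(S2)] Either $\int_{V_z}\varphi_A\varphi_B\ge\gamma$, or all cells of $\cQ_{r+1}(z)$ are free and $B$ covers $Q_{r+1}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
First replace $\sigma_z$ by the union of two independent processes $\sigma',\sigma''$, each of intensity $J(1-\varphi_A)\I_{V_z}$, where $J=C\log(v/\eps)$.

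Let $u_0$ be any cell of $\cQ_r(z)$ in case (a), and let $u_0=z$ in case (b). Let $\cZ$ be the connected component of $u_0$ in the set formed by $u_0$ and the free cells of $\cQ_{r+1}(z)$. Let $\overline\cZ$ consist of $\cZ$ and its neighbors in $\cQ_{r+1}(z)$. All cells of $\cZ$ are quiet. In case (a), $\cZ\supset\cQ_r(z)$ by Lemma~\ref{lem:cells}(i).

In case (b) put $x_{u_0}=k$. In each roomy cell $u$ of $\overline\cZ$ for which $x_u$ is not yet defined, choose a point $x_u\in\sigma'$. This is possible except with probability $ve^{-J\gamma}$. If $u\in\cZ$ and $x'$ lies in $u$ or in an adjacent cell, then \eqref{twostep} and quietness give
\[
\int_{V_z}\psi(y-x_u)\psi(y-x')(1-\varphi_A(y))\,dy\ge\gamma_0.
\]
So $x_u$ and a vertex at $x'$ have a common neighbor in $\sigma''$, except with probability $e^{-J\gamma_0}$. We apply this with $x'=x_{u'}$ for adjacent cells $u'$, and we also integrate it over $x'$. By a union bound and Markov's inequality, the following holds with probability at least $1/2$: all the $x_u$ lie in one component, and the set $B$ of points of $\sigma'\cup\sigma''$ in this component covers the union of $\overline\cZ$.

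This gives (S1). If all cells of $\cQ_{r+1}(z)$ are free, it also gives (S2). Otherwise $\overline\cZ$ contains a cell $u$ which is not free, because $\cQ_{r+1}(z)$ is connected. If $u$ is not roomy, then $\int_u\varphi_A\varphi_B\ge2\gamma-\eps\ge\gamma$. If $u$ is roomy but not quiet, then $u\ne u_0$ and $x_u\in B$, so (S2) follows from \eqref{loud}.

Finally, the likelihood ratio of $\sigma'\cup\sigma''$ with respect to $\sigma_z$ has second moment at most $\exp(4J^2v^2\ell^d/\eta)$. By Cauchy--Schwarz, $\sigma_z$ contains a seed with probability at least $\frac14\exp(-4J^2v^2\ell^d/\eta)$.
\end{proof}

\paragraph{Step 3. Where to look for seeds.}
We shall enlarge a set $K$, starting from $K_0$. At each stage, given all that has been revealed, the points of $G_\mu$ outside $A\cup K$ will form an RCM with intensity
\[
\nu=\mu(1-\varphi_A)(1-\varphi_K).
\]
We call it the \emph{residual graph}. Fix a stage. For a cell $z$ of $\Lambda$, let $\chi_z=\varphi_\cC$, where $\cC$ is the cluster of the terminal $Q_r(z)$ in the residual graph. Put
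\[
X_z=\int\chi_z\varphi_A,\qquad Y_z=\int\chi_z(1-\varphi_A)\varphi_K.
\]
We claim that
\begin{equation}\label{XY}
\Ex\,e^{-\mu(X_z+Y_z)}\le e^{-1/\eta^2}.
\end{equation}
Take a fresh copy of $G_\mu$, with $A\cup K$ as extra vertices. Its points without a neighbor in $A\cup K$ form a copy of the residual graph. The other points form an independent Poisson process of intensity $\mu\varphi_{A\cup K}$, which includes all green points because $g\in K$. Given the first part, no point of the second part has a neighbor in $\cC$ with probability $e^{-\mu(X_z+Y_z)}$. In that case $Q_r(z)\ncon g$, so \eqref{XY} follows from \eqref{hyp}.

Color $z$ \emph{red} if $\cQ_r(z)$ contains a cell that is not free, or if $\Prob(X_z\ge1)\ge1-\eps$. Otherwise color it \emph{blue}. Both $X_z$ and $Y_z$ are increasing. For blue $z$, the Harris inequality and \eqref{XY} give
\[
\eps\,\Prob(Y_z<M)\le\Prob(X_z<1,\,Y_z<M)\le e^{\lambda(M+1)}e^{-1/\eta^2}\le\eps^2.
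\]
Hence $\Prob(Y_z<M)\le\eps$ for blue $z$.

A cell $z$ of $\Lambda$ is a \emph{candidate} in either of two cases.
\begin{itemize}
\item[(a)] It is blue and adjacent to a red cell $z'$.
\item[(b)] It is red and active and contains a point $k$ of $K_0$. We then put $z'=z$.
\end{itemize}
There are at least $n$ red cells, namely those counted by $\|A\|_\Lambda$. Among the cells counted by $\|K_0\|_\Lambda$, either $n/2$ are red and are candidates of type (b), or $n/2$ are blue. In the second case we use the isoperimetric inequality for the grid \cite{BL}: if a box is split into two sets of at least $n/2$ cells, then at least $c_dn^{1-1/d}$ cells of either set are adjacent to the other. Taking $c_d\le1/2$, there are always at least $c_dn^{1-1/d}$ candidates.

\paragraph{Step 4. The exploration.}
Put
\[
m=\lceil p^{-1}\log(1/\eps)\rceil,\qquad t=\Big\lfloor\frac{c_dn^{1-1/d}}{m+4v}\Big\rfloor.
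\]
We perform at most $t$ rounds, and stop as soon as a round fails or $\tau(A,K)\ge\beta t$.

In a round, let $w=\varphi_A\varphi_K$ on $W$ and $w=0$ elsewhere, so that $\int w<\beta t$. Discard the candidates $z$ whose process $\sigma_z$ has already been examined; there are at most $m(t-1)$ of them. Discard also those with $\int_{V_z}w>\gamma/4$; there are at most $4v\beta t/\gamma\le4vt$ of them. At least $m$ candidates remain. A remaining candidate of type (b) is quiet, since otherwise \eqref{loud} at $x=k$ would give $\int_{V_z}w\ge\gamma$. Thus Lemma~\ref{lem:seed} applies to every remaining candidate.

Examine $\sigma_z$ for $m$ of them, making all choices by a fixed rule. If there is no seed, the round fails; this has probability at most $\eps$. Otherwise take a seed $B\subset\sigma_z$. Reveal its cluster $B\cup D$ in the residual graph, where $D$ is the set of residual points in this cluster, and replace $K$ by $K'=K\cup B\cup D$. By Lemma~\ref{lem:cluster}(i), the new residual graph has the required law. The round \emph{succeeds} if
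\begin{equation}\label{gain}
\tau(A,K')-\tau(A,K)+\sum_{y\in D}(\varphi*w)(y)\ge\gamma/2,
\end{equation}
and if, for a candidate of type (a), also
\begin{equation}\label{glue}
\int\varphi_{B\cup D}\,(1-\varphi_A)\,\varphi_K\ge M-1.
\end{equation}
These conditions depend only on what has been revealed.

We claim that a round succeeds with conditional probability at least $1-(\lambda+3)\eps$. The residual graph is independent of the choice of $z$ and $B$. Let $E$ be the larger of the sets $Q_r(z)$, $Q_{r+1}(z)$ which $B$ covers, if there is one. Except with probability $\lambda\eps$, every residual point of $E$ has a neighbor in $B$. Then, for any $Q_r(u)\subset E$, the residual points in the cluster of $Q_r(u)$ belong to $D$, and so
\begin{equation}\label{dominate}
\varphi_{B\cup D}\ge\chi_u-(1-\varphi_B)\I_{Q_r(u)}.
\end{equation}
In type (a), $z$ is blue, so $Y_z\ge M$ except with probability $\eps$. Then \eqref{dominate} with $u=z$ gives \eqref{glue}.

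For \eqref{gain}, note that $\tau(A,K')-\tau(A,K)=\int(\varphi_A-w)\varphi_{B\cup D}$, where $\varphi_A-w\ge0$. Under the first alternative of (S2), this is at least $\gamma-\gamma/4$. Under the second, all cells of $\cQ_r(z')$ are free. As $z'$ is red, $X_{z'}\ge1$ except with probability $\eps$. Then \eqref{dominate} with $u=z'$, together with $\chi_{z'}\le\I_{V_z}+\sum_{y\in D}\varphi(\cdot-y)$, gives
\[
\int(\varphi_A-w)\varphi_{B\cup D}\ge X_{z'}-\eps-\int w\chi_{z'}\ge1-\eps-\gamma/4-\sum_{y\in D}(\varphi*w)(y).
\]
This implies \eqref{gain} and proves the claim.

\paragraph{Step 5. Old contacts are not counted too often.}
Let $\mathcal S$ be the event that no round fails, and let $\tau_*$ be the final value of $\tau(A,K)$. By Step 4, $\Prob(\mathcal S)\ge(1-(\lambda+3)\eps)^t$.

Index the objects of the $i$th round by $i$, and put $u_i=(\varphi*w_i)/m_\varphi\in[0,1]$. By Lemma~\ref{lem:cluster}(ii), the variable
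\[
Z=\prod_i\Big[\prod_{y\in D_i}(1+u_i(y))\,\exp\Big(-\int u_i\nu_i\varphi_{B_i\cup D_i}\Big)\Big]
\]
has mean one, where the product is over the rounds in which a seed is found. We have $\nu_i\varphi_{B_i\cup D_i}=\nu_i-\nu_{i+1}$. Also the functions $u_i$ increase with $i$ and satisfy $\int u_i\le\tau_*$. Therefore
\[
\sum_i\int u_i\nu_i\varphi_{B_i\cup D_i}\le\lambda\tau_*.
\]
On $\mathcal S\cap\{\tau_*<\beta t\}$, all $t$ rounds take place and succeed. Summing \eqref{gain} gives
\[
m_\varphi\sum_i\sum_{y\in D_i}u_i(y)\ge(\gamma/2-\beta)t.
\]
Since $1+u\ge e^{u/2}$ on $[0,1]$, we get $Z\ge e^{\beta t}$ from \eqref{beta}. So this event has probability at most $e^{-\beta t}$. If $t\ge2/\beta$, it follows from \eqref{eps} that
\begin{equation}\label{success}
\Prob(\mathcal S,\ \tau_*\ge\beta t)\ge\tfrac12(1-(\lambda+3)\eps)^t.
\end{equation}

\paragraph{Step 6. Gluing.}
The process $\xi$ has not been examined so far. Condition on an exploration in $\mathcal S$. In a round of type (b), $B_i\cup D_i$ is already connected to $K_0$. In a round of type (a), $B_i\cup D_i$ is connected. By \eqref{glue}, some point of $\xi$ has neighbors both in $B_i\cup D_i$ and in the set $K$ from the start of that round, with probability at least $1-e^{-\eta(M-1)}=1-\eps$.

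These events are increasing in $\xi$ and its edges. By the Harris inequality, they all occur with probability at least $(1-\eps)^t$. In that case the final set $K$ is contained in $\cK$. With \eqref{success} and \eqref{eps}, we obtain
\[
\Prob\big(\tau(A,\cK)\ge\beta t\big)\ge\tfrac12e^{-\eta\beta t/2}
\]
under our conditioning, provided that $t\ge2/\beta$.

Now remove the conditioning, and let $P$ be the probability in Proposition~\ref{prop:key}. Inequality \eqref{sprinkle} gives $P\cdot\frac12e^{-\eta\beta t/2}e^{\eta\beta t}\le1$, that is, $P\le2e^{-\eta\beta t/2}$. Hence
\[
P\le2\exp\Big(-\frac{\eta\beta c_d}{5(m+4v)}\,n^{1-1/d}\Big).
\]
This also holds when $t<2/\beta$, because the right side then exceeds one. Since $m+4v\le\exp((r/\eta)^C)$ and $r/\eta\ge2$, the proposition follows for a suitable $C_0$. \qed

\appendix
\section{Dimension one}\label{app}

\begin{proposition}
For $d=1$ there is an integrable connection function with $\lambda_c\le1$ such that, at $\lambda=2$, we have $\Ex|\cC(W_k)|=O(|W_k|^{1/4})$ along a sequence of intervals $W_k\to\R$. In particular, the conclusion of Theorem~\ref{thm:size} fails.
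\end{proposition}

\begin{proof}
We choose lengths $1\le\ell_0<\ell_1<\cdots$ inductively and superpose independent layers of edges with connection functions
\[
\psi_0=\I_{[-\ell_0,\ell_0]},\qquad\psi_k=\frac{2^{-k}}{2\ell_k}\I_{[-\ell_k,\ell_k]}\quad(k\ge1).
\]
The result is an RCM with the integrable connection function $\varphi=1-\prod_k(1-\psi_k)$. Let $G^{(k)}$ use the layers $0,\dots,k$. Gaps of length more than $\ell_k$ separate its components. So these are finite, and the largest one in an interval $W$ has expected size $O(\log|W|)$.

Choose $N$ so large that the numbers $\delta_k=\Prob(\mathrm{Poisson}(2^{k-2}N)\le2)$, $k\ge0$, have sum at most $1/8$. Call a component of $G^{(k)}$ big if it has at least $4^kN$ vertices. Let $\theta_k$ be the probability that the component of an added origin is big at density $1$. Choose $\ell_0$ with $\theta_0\ge3/4$.

Suppose that $\ell_0,\dots,\ell_k$ have been chosen and that $\theta_k\ge1/2$. First choose a centered interval $W_k$, with $|W_k|\ge k+1$, in which the biggest component of $G^{(k)}$ at density $2$ has expected size at most $|W_k|^{1/4}$.

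Next work at density $1$. Condition on $G^{(k)}$, suppose that the component of $o$ is big, and fix $4^kN$ of its vertices. Let $\ell_{k+1}\to\infty$. By the ergodic theorem, the number of new edges from these vertices to big components converges to a Poisson variable of mean $4^kN2^{-k-1}\theta_k\ge2^{k-2}N$. With probability tending to one these edges end in distinct other components, since the components meeting $[-2\ell_{k+1},2\ell_{k+1}]$ have size $o(\ell_{k+1})$. Three such edges make the component of $o$ big in $G^{(k+1)}$. So we can choose $\ell_{k+1}\ge|W_k|^3$ with $\theta_{k+1}\ge\theta_k-2\delta_k$.

It follows that $\theta_k\ge1/2$ for all $k$, and hence $\theta(1)\ge1/2$. At density $2$, given that $W_k$ contains $n$ points, it contains an edge of a layer beyond $k$ with probability at most $n^2/\ell_{k+1}$. These layers therefore add at most $\Ex[n^3]/\ell_{k+1}=O(1)$ to $\Ex|\cC(W_k)|$.
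\end{proof}

\end{document}
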